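\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{merz}{Merzlyakov's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\mO}{\mathcal O}
\newcommand{\mF}{\mathcal F}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Comp}{Comp}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\title{Formal solutions over hyperbolic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Generalized Merzlyakov's Theorem turns a true
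$\forall\exists$-sentence into formal solutions over closures of a tower.
S.~Heil stated a version for all hyperbolic groups. We show that the notion
of closure printed there is too narrow, correct it, and give a short proof
of the resulting theorem. Solutions are shortened only once, and a single
elementary cutting argument then handles every kind of floor.
\end{abstract}

\section{Introduction}

The elementary theory of a group is the set of first-order sentences that it
satisfies. Tarski asked whether this theory distinguishes non-abelian free
groups of different ranks. Sela, and Kharlampovich and Myasnikov, showed that
it does not. Both proofs start from the following result.

\begin{merz}[\cite{Mer}]
If a non-abelian free group $F$ satisfies
$\forall y\,\exists x\ \Sigma(x,y)=1$, then $\Sigma(x,y)=1$ has a solution
$x$ in $F*\langle y\rangle$.
\end{merz}

Such an $x$ is called a \emph{formal solution}. Inequalities force one to let
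$y$ range over the variety of a limit group $R$. A resolution of $R$ then
gives a tower $\Comp(R)\geq R$, and formal solutions exist in certain
enlargements of this tower, its \emph{closures}. This is due to Sela
\cite{Se2} and Kharlampovich--Myasnikov \cite{KM} for free groups; see also
\cite{BS,NG}. It is stated for torsion-free hyperbolic groups in \cite{Se7},
and for all hyperbolic groups by Heil \cite[Theorem 8.1]{H}. For formal
solutions in other groups with torsion see \cite{An,AF}.

Our aim is a short proof of Heil's theorem. \emph{As printed, that theorem is
false}, even without torsion (Example \ref{counter}). What we prove, in
Theorem \ref{main}, has all three of its conclusions: formal solutions,
non-degeneracy, and covering in the torsion-free case. It differs in two
respects. The closures are enlarged at the points listed in Section
\ref{compare}. And if $\Gamma$ has torsion, we do not ask that the resolution
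be ``good'', but we assume that its homomorphisms discriminate the completion,
which \cite{H} uses tacitly.

We build the closures inside an ultrapower of $\Gamma$ and show that they
exhaust an existentially closed subgroup. There are three steps. First, a
solvable system has a solution whose length is linear in that of its
coefficients (Proposition \ref{linear}). Secondly, each floor can be made to
span a subtree of an asymptotic cone whose translates do not overlap. Thirdly,
cutting a solution along finitely many of these translates makes it formal
(Proposition \ref{cut}). This removes from \cite{H} the explicit curve systems
and growth estimates, the approximation by geometric trees, the maximal test
limit groups, and the shortening procedure repeated at each floor. From
\cite{H} we take only the completion, which is part of the statement.

Test sequences are Sela's idea, and cutting solutions is Merzlyakov's. The
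counting in Proposition \ref{cut} and the growth argument in Lemma
\ref{transverse} adapt ideas on systems of isometries from \cite{GLP}.
Transverse families and indecomposability come from \cite{Gu}. The HNN
extensions of Section \ref{secfinite} are Andr\'e's legal extensions
\cite{An}.

Section \ref{tools} recalls the tools and Section \ref{defs} defines closures.
Section \ref{solutions} contains the two propositions just mentioned. Test
sequences are constructed in Section \ref{tests}, and the theorem is proved in
Section \ref{last}.

\section{$\Gamma$-limit groups and their actions on real trees}\label{tools}

\subsection{The ultrapower}

Let $\Gamma$ be a non-elementary hyperbolic group, and let
$\Gamma^*\geq\Gamma$ be its ultrapower for a non-principal ultrafilter on
$\N$. \emph{Assertions involving the index $n$ are meant for almost all $n$.}
Thus a sequence with finitely many values is constant. The finitely generated
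(f.g.) subgroups of $\Gamma^*$ containing $\Gamma$ are the restricted
$\Gamma$-limit groups.

The following facts transfer from $\Gamma$. Finite subgroups of $\Gamma^*$ are
conjugate into $\Gamma$ and have order at most some $K$. A subgroup that is
not virtually abelian has finite centralizer. An infinite virtually abelian
subgroup lies in a unique maximal one $Z$. There are subgroups
$Z^\circ\leq Z^+\leq Z$ of finite index, with $[Z:Z^+]\leq2$, such that
$Z^\circ$ is torsion-free, centralized by $Z^+$ and inverted by
$Z\setminus Z^+$. For $1\neq c\in Z^\circ$ we have
$Z=\{z\mid zcz^{-1}=c^{\pm1}\}$. For infinite $P\leq Z$ put $P^+=P\cap Z^+$.

\begin{theorem}[\cite{Se7,WR}]\label{noeth}
Every system of equations in finitely many unknowns is equivalent over
$\Gamma$ to a finite subsystem. Virtually abelian subgroups of f.g.\
$\Gamma$-limit groups are f.g.
\end{theorem}

Hence on each f.g.\ group $M$ with $\Gamma\leq M\leq\Gamma^*$ the coordinates
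are given by retractions $\lambda_n:M\to\Gamma$, that is,
$g=(\lambda_n(g))_n$. For a sequence $b_n$ in $M$ we write
\[ [b_n]=(\lambda_n(b_n))_n\in\Gamma^*. \]

A \emph{system} is a finite set of equations and inequalities. A subgroup $H$
with $\Gamma\leq H\leq\Gamma^*$ is \emph{closed} (existentially closed) if
every system over $H$ that is solvable in $\Gamma^*$ is solvable in $H$. By
\L o\'s's theorem $\Gamma$ is closed. A closed group $H$ has the following
properties, the last by Theorem \ref{noeth}.
\begin{compactitem}
\item Its finite subgroups are conjugate in $H$ into $\Gamma$.
\item If a system over $H$ has finitely many solutions, they all lie in $H$.
\item If $B\leq H$ and $W\geq B$ are f.g.\ subgroups of $\Gamma^*$, and
$F\subset W\setminus\{1\}$ is finite, then some homomorphism $W\to H$ fixes
$B$ and kills no element of $F$.
\end{compactitem}

\subsection{Rips theory and the shortening argument}

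A \emph{scale} is a sequence $\mu_n\to\infty$. It determines an asymptotic
cone $X$ of $\Gamma$, a real tree with base point $o$. The group
$G=\{(g_n)\mid |g_n|=O(\mu_n)\}$ acts transitively on $X$, and we write $G_0$
for the stabilizer of $o$. Any countable subgroup of $\Gamma^*$ lies in $G_0$
once the scale grows fast enough.

\begin{theorem}[\cite{WR}; {\cite[Theorem 5.1]{Gu}}]\label{rips}
Let $L\leq G$ be f.g.\ with no fixed point in $X$, and let $X_L$ be its minimal
subtree. Tripods of $X_L$ have finite stabilizers, and an arc with infinite
stabilizer has the same stabilizer as its subarcs. If $L$ does not split over
a finite group relative to some finite family of elliptic subgroups, then
$X_L$ is a graph of actions of simplicial, axial and orbifold type.
\end{theorem}

For a homomorphism $\psi$ to $\Gamma$, let $|\psi|_M$ be the total length of
the images of fixed generators of $M$.

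\begin{theorem}[Shortening argument \cite{RS,Se1,WR}]\label{short}
Let $\Gamma\leq T\leq M$ be f.g., with $M$ one-ended relative to $T$. Let
$\psi_n:M\to\Gamma$ be stably injective retractions with
$|\psi_n|_M/|\psi_n|_T\to\infty$. Then $|\psi_n\alpha_n|_M<|\psi_n|_M$ for
some automorphisms $\alpha_n$ that fix $T$ and act by conjugation on each
finite subgroup.
\end{theorem}

This is the usual relative form. In the limit tree $T$ fixes the base point
and no arc, so the action is minimal and non-trivial. The shortening moves are
normalized to be the identity on the stabilizer of the base point.

\section{Completions and closures}\label{defs}

\subsection{Completed resolutions}

We describe a homomorphism $f$ from the fundamental group of a graph of groups
$\A$ by homomorphisms $f_v$ on the vertex groups and elements $f_e$, with
$f_e^{-1}f_v(x)f_e=f_w(x)$ for each edge $e=(v,w)$ and $x\in A_e$. Away from
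the base point we may conjugate $f_v$ and compensate in the $f_e$.

An \emph{orbifold group} is an extension $Q$ of a finite group by
$\pi_1(\mO)$, for a compact hyperbolic cone-type orbifold $\mO$. Let $\Mod(Q)$
consist of the automorphisms acting by conjugation on each boundary subgroup
and each finite subgroup. As in \cite[Section 7.1]{H}, the complement of the
cone points is a once-punctured torus or has Euler characteristic at most
$-2$. So $\mO$ carries a pseudo-Anosov map \cite{Pe}. (Any other orbifold is
cut along canonical curves into such pieces and pieces with finite mapping
class group.)

The completion of a well-structured resolution $\Res(R)$ \cite[Section 6]{H}
is a sequence of restricted $\Gamma$-limit groups and maps fixing $\Gamma$,
\[ R\leq\Comp(R)=C_0\xrightarrow{\eta_0}C_1\to\cdots\to
   C_l\xrightarrow{\eta_l}C_{l+1}=\Gamma . \]
We use only the following description. Each $C_i$ has a splitting $\A_i$ with
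virtually abelian edge groups and three kinds of vertices.
\begin{compactitem}
\item \emph{Base vertices.} One of them carries $\Gamma$ and is the base
point. Every edge with infinite group has a base vertex as an end.
\item \emph{Orbifold vertices}, carrying orbifold groups. The incident
infinite edge groups have finite index in the boundary subgroups, one for each
boundary component.
\item \emph{Abelian vertices}, carrying a virtually abelian group $A$. There
is one incident infinite edge group $A_0$, with $A=A_0A^+$ and
$A^+/A_0^+\cong\Z^k$. If $\Gamma$ is torsion-free we also allow
\emph{isolated} vertices $A\cong\Z^k$, whose edge groups are trivial. (With
torsion, an isolated $A$ is regarded as attached to a two-ended subgroup, as
in \cite[Section 7.3]{H}.)
\end{compactitem}

A map $f:C_i\to C_{i+1}$ is \emph{admissible} if it can be described with
$f_v=(\eta_i)_v$ at base vertices, with $f_v\in(\eta_i)_v\Mod(Q)$ at orbifold
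vertices, and with $f_v$ of cyclic image at isolated vertices. The completion
is constructed so that every homomorphism factoring through $\Res(R)$ extends
to a composite of admissible maps $C_0\to\Gamma$.

The last splitting $\A_l$ has only base vertices and finite edge groups, and
$\eta_l$ embeds its vertex groups. A one-ended f.g.\ group has finitely many
embeddings in $\Gamma$ up to conjugation and modular automorphisms
\cite{RS,WR}. Following Groves--Wilton \cite{GW}, we fix these embeddings and
treat the finitely many choices one at a time. If the vertex groups have
modular automorphisms, we record them as one more level, given by the identity
map and the JSJ decompositions.

We shall need the following condition.
\begin{itemize}
\item[(D)] There are admissible maps $f_{i,n}$ whose composites
$C_i\to\Gamma$ are stably injective on $C_0$, and on all orbifold groups and
infinite edge groups of all $\A_i$.
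\end{itemize}
The second clause adds nothing for a completion, whose flats persist as
subgroups of $C_0$. For torsion-free $\Gamma$, (D) is the standard fact that
strict resolutions discriminate (\cite[Theorem 5.12]{Se1},
\cite[Section 1]{Se7}). With torsion we assume it. The test sequences of
\cite{H} are stably injective by definition, so it is needed there as well.

\subsection{Closures}

A \emph{flat} over a group $B$, where $\Gamma\leq B\leq\Gamma^*$, is one of the
following groups.
\begin{itemize}
\item[(O)] $\langle B,S,t_0,\dots,t_k\mid t_0=1,\
t_j^{-1}xt_j=r(x)\ (x\in S_j)\rangle$. Here $S$ is an orbifold group, and the
$S_j$ are its boundary subgroups and some finite subgroups. The map
$r:S\to B$ is injective on each $S_j$, and its image is not virtually abelian.
\item[(F)] $\langle B,s\mid [s,E]=1\rangle$, with $E\leq\Gamma$ finite.
\item[(A)] $\langle B,s\mid zsz^{-1}=s^{\pm1}\ (z\in B\cap Z)\rangle$. Here
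$Z$ is maximal virtually abelian, $B\cap Z$ is infinite, and the sign is $+$
exactly on $Z^+$.
\item[(I)] $B*\Z^k$, for torsion-free $\Gamma$.
\end{itemize}
In types (F) and (A) all retractions onto $B$ are called \emph{admissible}. In
type (O) we require the restriction to $S$ to be conjugate to an element of
$r\Mod(S)$, and in type (I) we require $\Z^k$ to have cyclic image. A tower of
flats over $\Gamma$ is its own resolution: a map to $\Gamma$ \emph{factors
through} it if it is a composite of admissible retractions.

\begin{definition}\label{closure}
A \emph{closure} is a chain of restricted $\Gamma$-limit groups
$\Gamma=T_{l+1}\leq\dots\leq T_0=T$ with maps $\iota_i:C_i\to T_i$ fixing
$\Gamma$, such that $\iota_0$ is injective. The group $T_i$ arises from
$T_{i+1}$ by adding the following flats, and $\iota=\iota_i$ has the following
form. Put $f=\iota_{i+1}\eta_i$.
\begin{compactenum}[(1)]
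\item At a base vertex, $\iota_v=f_v$.
\item An orbifold vertex gives a flat (O) in which $Q$ has finite index in
$S$, the map $r$ extends $f_v$, and $\iota_v\in\Mod(Q)$. The orbifold of $S$
is $\mO$ or a quotient to which all essential curves of $\mO$ descend. If
$\Gamma$ is torsion-free, $S=Q$.
\item An abelian vertex gives $k$ flats (A), and lifts of a basis of
$A^+/A_0^+$ are sent to elements $p_js_j^{m_j}$ with $p_j\in T_{i+1}$ and
$m_j\geq1$. Its infinite edge is sent to $1$. An isolated vertex gives a flat
(I) in which $A$ has finite index in $\Z^k$.
\item If the orbifold is unchanged, its boundary edges are sent to the
corresponding $t_j$, up to factors from $S$ and $T_{i+1}$.
\item Any other edge is sent to $hzh'$, with $h,h'$ in the tower built so far.
Here $z$ is the letter of a new flat (F), a power of the letter of a new flat
(A), or $1$. These cases occur when the centralizer of the image of the edge
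group is, respectively, not virtually abelian, infinite virtually abelian, or
finite.
\end{compactenum}
Finitely many closures form a \emph{covering closure} if every homomorphism
$R\to\Gamma$ that factors through $\Res(R)$ extends to one that factors
through one of them.
\end{definition}

\subsection{Comparison with the printed definition}\label{compare}

Up to finite index a closure has the flats of $\Comp(R)$. Surplus stable
letters along finite groups play the role of the extra factors in a
``generalized closure'' of \cite{H}. We depart from \cite{H} in four places.
\begin{compactenum}[(i)]
\item The terminal vertex groups become conjugate into $\Gamma$.
\item An abelian flat is attached along a whole maximal virtually abelian
subgroup, which may have grown because of (i). Otherwise the result need not
be a limit group; compare \cite[Section 2]{GW}.
\item Modular automorphisms of the terminal vertex groups contribute flats.
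Without them finitely many closures would cover only finitely many conjugacy
classes of embeddings of these groups.
\item With torsion, an orbifold may be replaced by a quotient, whose boundary
edges then fall under (5).
\end{compactenum}
Apart from (iii) and (iv), only finite edges fall under (5). If $\eta_l$
witnesses that the resolution is good, they all give flats (F).

\begin{example}\label{counter}
Without (i) the theorem is false. Let $\Gamma=\langle a\rangle$ be
torsion-free with property (T). It has finitely many conjugacy classes of
endomorphisms $f_1,\dots,f_k$ \cite{Pa}. Let $R=\Gamma*\Gamma'$, where
$\Gamma'=\langle y\rangle$ is a copy of $\Gamma$. The empty resolution of $R$
is good and well-structured, with completion $R$. On the variety of $R$ the
sentence
\[ \forall y\ \exists x\ \bigvee_i\ xyx^{-1}=f_i(a) \]
holds. Fix non-commuting $g,h\in\Gamma$. In $\Gamma$-limit groups containing
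$\Gamma$, centralizers of non-trivial elements are abelian and malnormal. So
there $u=1\vee v=1$ is equivalent to
$[u,v]=[u,gvg^{-1}]=[u,hvh^{-1}]=1$, and the disjunction is a system of
equations. A formal solution conjugates $\Gamma'$ into $\Gamma$. But the
generalized closures of \cite{H} are free products $\Gamma*V*\cdots$ with
$\Gamma'\leq V$, where this is impossible.
\end{example}

\begin{example}
For (iv), let $\Gamma$ be the group of a disc with four cone points of order
two, and let $Q\leq\Gamma$ be the group of the twice-punctured torus covering
it. The covering involution is central in the mapping class group. So the
inclusion, precomposed with any element of $\Mod(Q)$, extends to the group of
the quotient orbifold, contrary to \cite[Lemma 7.12(9)]{H}.
\end{example}

\section{Shortening and cutting solutions}\label{solutions}

\begin{prop}\label{linear}
Let $\Gamma\leq T\leq\Gamma^*$ be f.g. A system over $T$ that is solvable in
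$\Gamma^*$ has a solution $(x_n)$ with $|x_n|=O(|\lambda_n|_T)$. In particular
$G$ and $G_0$ are closed, for every scale.
\end{prop}

\begin{proof}
By Theorem \ref{noeth} there is a solution $x$ whose set of relations over $T$
is maximal. Let $M=\langle T,x\rangle$, and let $F\subset M$ be the set of
values of the inequalities. Call a homomorphism $M\to\Gamma^*$ \emph{valid} if
it fixes $T$ and kills no element of $F$. Valid maps send $x$ to solutions, so
they are injective.

Finite subgroups of $M$ have bounded order. So $M$ splits over finite groups
with a vertex group $M_0\geq T$ that is one-ended relative to $T$
\cite[Section 3.3]{GL}. Among the automorphisms of $M$ that fix $T$ and
preserve $M_0$, choose $\alpha_n$ so that $\psi_n=\lambda_n\alpha_n^{-1}$
minimizes $|\psi_n|_{M_0}$. Let $\psi=(\psi_n):M\to\Gamma^*$. Then $\psi_n$
factors through $\psi$, and $\psi_n\alpha_n=\lambda_n$ kills no element of
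$F$. Hence $\psi\alpha$ is valid for $\alpha=\alpha_{n_0}$ and some $n_0$. So
$\psi$ is injective. The automorphisms in Theorem \ref{short} extend from
$M_0$ to $M$, and therefore $|\psi_n|_{M_0}=O(|\lambda_n|_T)$. Replacing $M$
by its image under $\psi\alpha$, we may assume that the elements of $M_0$
satisfy the linear bound.

Subdivide all loops of the splitting. For each edge $e$ leaving $M_0$ choose
$g_e$ with $g_eM_eg_e^{-1}\leq\Gamma$. It can be chosen to satisfy the linear
bound, by taking a quasi-centre of the finite set $\lambda_n(M_e)$. Fix a
coordinate $\lambda$ on the group generated by $M$ and the $g_e$ that kills no
element of $F$. Put $k_e=g_e^{-1}\lambda(g_e)$. Then
$k_e^{-1}mk_e=\lambda(m)$ for $m\in M_e$, and $\lambda(k_e)=1$. In a
description of $\lambda|_M$, replace the map on $M_0$ by the identity, and
multiply each edge $e$ leaving $M_0$ by $k_e$ on the left. This defines a map
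$f$ with $\lambda f=\lambda$, so $f$ is valid. Its image lies in the group
generated by $M_0$ and the $g_e$.
\end{proof}

Now fix a scale. Let $Y\ni o$ be a topologically closed subtree of $X$, with
stabilizer $S$ in $G$. We call $Y$ \emph{transverse} if $gY\cap Y$ contains an
arc only for $g\in S$. Elements $t_0=1,t_1,\dots,t_k$ of $G$ are \emph{feet}
for $Y$ if the following hold: the points $o_j=t_jo$ lie in distinct
$S$-orbits of $Y$, and the stabilizer in $S$ of any point of $Y$ is conjugate
in $S$ into the stabilizer $S_j$ of some $o_j$. For a group $W\leq G$
containing all $t_j^{-1}S_jt_j$ put
\[ W[S]=\langle W,\tilde S,\tilde t_0,\dots,\tilde t_k\mid \tilde t_0=1,\
 \tilde t_j^{-1}\tilde x\tilde t_j=t_j^{-1}xt_j\ (x\in S_j)\rangle, \]
where $\tilde S$ is a copy of $S$. Erasing tildes gives the \emph{folding}
$W[S]\to G$.

\begin{prop}\label{cut}
Let $Y$ be transverse, with feet $t_j$.
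\begin{compactenum}[(a)]
\item The folding is injective on $G_0[S]$.
\item Given finitely many equations over $G_0[S]$, every solution in $G$ of
the folded equations is the folding of a solution in $G[S]$.
\end{compactenum}
\end{prop}

\begin{proof}
(a) The incidence graph of the points of $X$ and the translates of $Y$ is a
forest, by transversality. The edges $(Y,o_j)$ lie in distinct $G$-orbits and
have stabilizers $S_j$. So a reduced word of $G_0[S]$ traces a path without
backtracking.

(b) \emph{Labels.} Choose an $S$-equivariant retraction $\nu$ of the set $Y$
onto $\bigcup_jSo_j$. If $\nu(p)=so_j$, put
$\kappa(p)=\tilde s\tilde t_j(st_j)^{-1}\in G[S]$. This does not depend on the
choice of $s$, it folds to $1$, and $\kappa(sp)=\tilde s\kappa(p)s^{-1}$ for
$s\in S$. By transversality,
\[ \kappa([gp,gq])=g\,\kappa(p)^{-1}\kappa(q)\,g^{-1}
   \qquad(g\in G,\ p\neq q\in Y) \]
is therefore a well-defined label on oriented arcs in translates of $Y$. It is
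$G$-equivariant, multiplicative under subdivision, and inverted by reversal.

\emph{Marking.} After adding unknowns, each equation reads $z_1z_2z_3=1$. Each
$z_i^{\pm1}$ is a letter, that is, an unknown or a coefficient in
$G_0\cup\tilde S\cup\{\tilde t_j\}$. Let $\bar z\in G$ be the value of the
letter $z$, and let $D$ be the disjoint union of the segments
$I_z=[o,\bar zo]$. In each equation, translates of three of these segments are
the sides of a tripod. Each open leg lies on two sides, so it gives an
isometry between two open intervals of $D$, induced by an element of $G$. Call
these finitely many intervals \emph{bases}.

Let $U_0$ be the union of the interiors of the $I_z$ for the coefficients in
$\tilde S\cup\{\tilde t_j\}$. These segments lie in $Y$. Let $U$ be the
saturation of $U_0$ under the isometries and their inverses. It is open, and
locally contained in translates of $Y$. By transversality each of its
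components lies in a single translate.

We claim that $U$ has finitely many components. Call a component
\emph{special} if it meets $U_0$ or contains an endpoint of a base. There are
finitely many special components. Let $\varepsilon>0$ be the least length of a
non-empty intersection of one of them with a base. Any other component $J$ is
contained in each base that it meets. The corresponding isometry maps $J$ onto
another non-special component, or onto the intersection of a special component
with a base. Following a point of $J$ back to $U_0$ gives $|J|\geq\varepsilon$.
As $D$ has finite length, the claim follows.

\emph{Substitution.} Let $\kappa_z$ be the product, in order, of the labels of
the components of $U\cap I_z$. Give $z$ the value $\kappa_z\bar z$, which
folds to $\bar z$. Since $\kappa(o)=1$, each coefficient receives its own
value. The value of $z_1z_2z_3$ is the product of the labels of the marked
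arcs met on going round the tripod. After subdividing at the centre, each
marked arc is crossed once in each direction, and the product cancels.
\end{proof}

\section{Test sequences}\label{tests}

Throughout, $H\leq\Gamma^*$ is countable and closed. The letter $B$ denotes a
sufficiently large f.g.\ subgroup of $H$, and scales are chosen with
$H\leq G_0$.

\begin{definition}
A \emph{test extension} of $H$ is a closed group $H'\leq\Gamma^*$ that is a
flat over $H$, or a directed union of flats, and has a \emph{test sequence}.
This is a sequence of admissible retractions $\rho_n:H'\to H$ with
$h=[\rho_n(h)]$ for all $h\in H'$.
\end{definition}

Here and below, a sequence of retractions of a union need only be defined on
each flat for almost all $n$. It must send the new generators into a fixed
f.g.\ group.

\begin{lemma}\label{descent}
Let $H'\leq\Gamma^*$ be a flat of type (O), (F) or (A) over $H$, with a test
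sequence $\rho_n$. In type (A) assume $\rho_n(s)\in Z^\circ$. Write $\Fl(W)$
for the same flat formed over $W$. Suppose that the equations of a system over
$H'$ have a solution $x$ in $\Fl(\Gamma^*)$, and that the natural image of $x$
in $\Gamma^*$ satisfies the inequalities $v_j\neq1$. Then the system is
solvable in $H'$.
\end{lemma}

\begin{proof}
The coefficients lie in $\Fl(B)$, and $x$ solves the equations in $\Fl(W)$ for
some f.g.\ $W\geq B$. Extend $\rho_n$ to a retraction $\Fl(W)\to W$. The
natural map $\Fl(W)\to\Gamma^*$ is $u\mapsto[\rho_n(u)]$, so for some $n$ all
$\rho_n(v_j(x))$ are non-trivial. As $H$ is closed, some $f:W\to H$ fixes $B$
and kills none of them. In type (A) it maps $W\cap Z$ into $Z$ and preserves
signs, because it fixes a non-trivial element of $Z^\circ$. So in all types
$f$ extends to a map $\Fl(W)\to H'$ that fixes $\Fl(B)$ and commutes with
$\rho_n$. Then $f(x)$ solves the system.
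\end{proof}

\subsection{Orbifold flats}

Let $Q$ be an orbifold group and $O=\pi_1(\mO)$. By an \emph{essential curve}
we mean a two-sided simple closed curve of infinite order that is not
peripheral and bounds no M\"obius band. Let $\Lambda$ be the closure of the set
of essential curves in the space of projective measured foliations.

We use the following standard facts \cite{FLP,Gu}. The tree dual to an
arational foliation $\mF$ has length function $i(\mF,\cdot)$, trivial arc
stabilizers, and finitely many orbits of directions at branch points. It is
\emph{indecomposable} for every finite index subgroup of $O$: given arcs $I$
and $J$, finitely many translates of $I$ cover $J$, with consecutive ones
sharing an arc.

Let $\Sym(\mF)$ be the subgroup of the abstract commensurator of $O$ that
preserves $i(\mF,\cdot)$. Put $\hat O=\bigcap_{\mF\in\Lambda}\Sym(\mF)$. This
group is normalized by the mapping class group.

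\begin{lemma}\label{baire}
The index $[\hat O:O]$ is finite, and $\Sym(\mF)=\hat O$ for some arational
$\mF\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\mF$ be arational. Then $\Sym(\mF)$ acts on the dual tree, which is
determined by its length function \cite{CM}. Suppose that $\sigma$ fixes an
arc $I$, and let $O_1\leq O$ have finite index with
$\sigma O_1\sigma^{-1}\leq O$. If $h\in O_1$ and $\sigma$ fixes a subarc of
$hI$, then $[\sigma,h]\in O$ fixes an arc and is trivial. So $\sigma$ fixes
$hI$. By indecomposability $\sigma$ fixes the tree, and $\sigma=1$. Thus
$\Sym(\mF)$ acts freely on the directions at branch points, and contains $O$
with finite index.

The attracting foliation of a pseudo-Anosov map lies in $\Lambda$, and its
images under high twists about an essential curve converge to that curve. So
such foliations are dense in $\Lambda$, and the arational foliations form a
dense $G_\delta$.

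The commensurator is countable, and each set
$\Lambda_\sigma=\{\mF\in\Lambda\mid\sigma\in\Sym(\mF)\}$ is closed. Suppose
that the interior of $\Lambda_\sigma$ is non-empty. It contains the attracting
foliation $\mF^+$ of a pseudo-Anosov map $\phi$. As $\phi$ normalizes
$\Sym(\mF^+)$, a power of $\phi$ fixes the coset $\sigma O$, and so preserves
$\Lambda_\sigma$. Its iterates carry every essential curve into
$\Lambda_\sigma$. Hence $\Lambda_\sigma=\Lambda$ and $\sigma\in\hat O$.
Baire's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{transverse}
Suppose that $Q\leq G$ and that its minimal subtree $Y$ is dual to an
arational foliation. If $g\in G$ and $Y\cap gY$ contains an arc $J$, then
$gY=Y$ and $g$ commensurates $Q$.
\end{lemma}

\begin{proof}
Let $Q'=gQg^{-1}$ and $L=\langle Q,Q'\rangle$. Arcs of $Y$ have finite
stabilizers in $L$. Indeed an infinite one would fix all of $Y$, by Theorem
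\ref{rips} and indecomposability, and $Y$ contains a tripod.

Suppose that $L$ splits over a finite group relative to the boundary subgroups
of $Q$ and $Q'$. Orbifold groups are one-ended relative to their boundary, so
$Q$ and $Q'$ fix distinct vertices. Let $E\leq Q$ and $E'\leq Q'$ be their
stabilizers of the first and last edges between these vertices.

Cut $J$ into $3K$ subarcs. Finitely many $Q$-translates of each subarc cover
$J$. So there is a finite set $F\subset Q$ with the following property. Every
point of $J$, outside a finite set, has a neighbourhood in $J$ that is mapped
into $J$ by $3K$ elements of $F$. Two of these lie in distinct non-trivial
cosets $Eq$. The same holds for $Q'$, with a set $F'$.

Start at a point of $J$ whose orbit avoids the exceptions, and apply such
elements alternately. By normal forms, $k$ steps give $2^k$ distinct elements
of $L$ that map a neighbourhood of the point in $J$ into $J$. Viewing $J$ in
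$\R$, each of them induces a product of $k$ isometries of $\R$ taken from a
fixed finite set. The number of such products is polynomial in $k$, and each
is induced by at most $K$ elements. This is a contradiction.

So Theorem \ref{rips} applies. The indecomposable subtrees $Y$ and $gY$ lie in
one vertex tree, necessarily of orbifold type. Thus $L$ is finite-by-orbifold,
and the boundary subgroups of $Q$ and $Q'$ are peripheral in it. A
non-elementary f.g.\ subgroup of infinite index in $L$ splits over a finite
group relative to its peripheral subgroups. Hence $Q$ and $Q'$ have finite
index in $L$, and have the same minimal subtree.
\end{proof}

\begin{prop}\label{orb}
Let $r:Q\to H$ be such that the maps in $r\Mod(Q)$ discriminate $Q$. Then $H$
has a test extension of type (O), whose group $S$ is as in Definition
\ref{closure}(2) and whose map $S\to H$ extends $r$. A finite index subgroup
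of $\Mod(Q)$ extends to $\Mod(S)$.
\end{prop}

\begin{proof}
\emph{The tree.} Let $c$ be an essential curve. Let $\tau\in\Mod(Q)$ be a
twist about $c$ by an element $z$ of infinite order. Fix $q\in Q$, and let
$\psi:Q\to\Gamma$ be injective on a large enough finite set. Then the stable
lengths satisfy
\[ \|\psi\tau^N(q)\|=N\|\psi(z)\|\,(i(c,q)+o(1))\qquad(N\to\infty). \]
Indeed, in a cyclic normal form, consecutive powers $z^{\pm N}$ either have
distinct axes, or are separated by an inversion and add up. So they cancel
boundedly \cite[Section 2]{Ol}.

Take $\mF$ from Lemma \ref{baire} and approximate it by curves. A diagonal
argument gives $\alpha_n\in\Mod(Q)$ and an arbitrarily fast scale with
$\|\lambda_nr\alpha_n(q)\|/\mu_n\to i(\mF,q)$ for all $q$. Conjugate so that
the base point is least displaced by the generators. This gives a map
$q\mapsto g[r\alpha_n(q)]g^{-1}$. Its image lies in $G$: otherwise, at the
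scale of that displacement, $Q$ would act without a fixed point although all
its elements are elliptic. Its minimal subtree is dual to $\mF$ \cite{CM}. The
map is injective, since $O$ acts faithfully and $r$ is injective on the finite
kernel of $Q\to O$. We identify $Q$ with its image, and let $Y$ be the closure
of its minimal subtree.

\emph{The stabilizer.} By Lemma \ref{transverse}, distinct translates of $Y$
share no arc, and its stabilizer $S$ maps to $\Sym(\mF)=\hat O$. The kernel
fixes a tripod, so it has order at most $K$. Thus $[S:Q]<\infty$, and $S$ is
an orbifold group by Theorem \ref{rips}. (There are no mirrors, since a
reflection would fix an arc.) As $S$ maps into $\hat O$, every essential curve
of $\mO$ is the full preimage of its image in the orbifold $\mO'$ of $S$.

Suppose that $\Gamma$ is torsion-free, so that $\mO\to\mO'$ is a covering of
surfaces. We show that it has degree one. This is clear if $\chi(\mO)=-1$.
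Otherwise some essential curve $c$ cuts off a piece with $\chi=-1$. This piece
maps homeomorphically onto a component of $\mO'$ cut along the image $c'$ of
$c$. If $c'$ were one-sided, $\mO'$ would be non-orientable with $\chi=-1$,
and would carry no arational foliation \cite{Sch}. So $c'$ is two-sided,
$c\to c'$ has degree one, and $S=Q$.

\emph{Extending $r$.} Up to isomorphism over $Q$, only finitely many groups
$S\geq Q$ map into $\hat O$ as above with kernel of order at most $K$. The
group $\Mod(Q)$ permutes them. Each has finitely many conjugacy classes of
finite and boundary subgroups, all with finite outer automorphism group. So a
finite index subgroup of $\Mod(Q)$ extends to $\Mod(S)$ for every such $S$.
After precomposing with a fixed automorphism, we may assume that it contains
the $\alpha_n$. The maps $x\mapsto\lambda_n(g^{-1}\alpha_n^{-1}(x)g)$ then
define an extension $r:S\to\Gamma^*$ with
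\[ x=g[r\alpha_n(x)]g^{-1}\qquad(x\in S). \]
Let $Q_1\leq Q$ be normal of finite index in $S$. The group $r(Q_1)$ is not
virtually abelian. So $r(x)$ is one of finitely many solutions $u$ of the
equations $ur(q)u^{-1}=r(xqx^{-1})$, where $q$ runs over generators of $Q_1$.
Hence $r(S)\leq H$.

\emph{The feet.} Point stabilizers in $S$ are finite or boundary subgroups.
Choose $o_0,\dots,o_k\in Y$ in distinct orbits so that every point stabilizer
is conjugate into one of their stabilizers $S_j$. Choose $t_j\in G$ with
$t_jo=o_j$. The maps $x\mapsto t_j^{-1}xt_j$ and $r$ send $S_j$ into $G_0$ and
are conjugate in $\Gamma^*$. By Proposition \ref{linear} they are conjugate in
$G_0$, so we may assume that they are equal.

Let $\alpha_n$ act on $S_j$ as conjugation by $a_n$. Then $t_j=g[r(a_n)]z$,
where $z$ centralizes $r(S_j)$. We arrange that $z=[z_n]$ with
$z_n\in C_B(r(S_j))$. If $S_j$ is finite this already holds, because $r(S_j)$
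is conjugate in $H$ into $\Gamma$. Otherwise $z=[c^{m_n}]z'$, with $c$ central
of infinite order in $r(S_j)$ and $z'\in G_0$, and we drop $z'$. Thus
$t_j=g[b_{j,n}]$, where $b_{j,n}\in B$ and
$b_{j,n}^{-1}r\alpha_n(x)b_{j,n}=r(x)$ on $S_j$.

Translate $Y$ by $t_0^{-1}$, so that the $t_0^{-1}t_j$ are feet. By
Proposition \ref{cut}(a), $H[S]$ embeds in $G$. It is a flat (O), with test
sequence
\[ \rho_n(x)=b_{0,n}^{-1}r\alpha_n(x)b_{0,n},\qquad
   \rho_n(\tilde t_j)=b_{0,n}^{-1}b_{j,n}. \]
It is closed by Proposition \ref{linear}, Proposition \ref{cut}(b) and Lemma
\ref{descent}.
\end{proof}

\subsection{Extensions along finite groups}\label{secfinite}

\begin{prop}\label{fin}
Let $E\leq\Gamma$ be finite with $C_\Gamma(E)$ non-elementary. Let
$\hat E\geq E$ be the maximal finite subgroup of $\Gamma$ normalized by
$C_\Gamma(E)$. Then $\langle H,s\mid[s,\hat E]=1\rangle$ embeds as a test
extension of $H$.
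\end{prop}

\begin{proof}
By \cite[Lemma 3.8]{Ol} there are $a,b\in C_\Gamma(E)$ of infinite order, with
no conjugate non-trivial powers, whose maximal two-ended subgroups are
$\hat E\times\langle a\rangle$ and $\hat E\times\langle b\rangle$. Distinct
cosets of these two subgroups fellow travel only for a bounded distance. For
$N_n$ growing fast, put
\[ w_n=\prod_{i=N_n+1}^{2N_n}a^ib^i,\qquad \mu_n=|w_n|,\qquad
   s=(w_n),\qquad Y=[o,so]. \]
The words $w_n$ are uniform quasi-geodesics. Their syllables run along cosets
as above, and consecutive cosets meet in $x\hat E$ for a prefix $x$.

If $gY\cap Y$ contains an arc, then $g_n$ carries three consecutive cosets to
three consecutive cosets. These determine the signed exponent of the middle
syllable, and hence its position. So $g_nx\in x\hat E$ for some prefix $x$,
and $g\in\hat E$ because $x$ centralizes $\hat E$. Thus $Y$ is transverse,
with $S=\hat E$ and feet $1,s$. Put $\rho_n(s)=w_n$, and apply Propositions
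\ref{linear} and \ref{cut} and Lemma \ref{descent}.
\end{proof}

\subsection{Virtually abelian flats}

\begin{prop}\label{ab}
Let $P\leq H\cap Z^+$ be infinite and f.g., and let $p_n\in P$. There is a
test extension $H'=\bigcup_m\langle H,s_m\rangle$ by flats (A), and an element
$t\in H'$ with $t\in Ps_m^m$ for all $m\geq1$. Each $s_m$ has the form $[d_n]$
with $d_n\in P\cap Z^\circ$. There are admissible retractions
$\sigma_n:H'\to H$ with $\sigma_n(t)=p_n$.
\end{prop}

\begin{proof}
Let $1\neq c\in P^\circ=P\cap Z^\circ$. The $m$-th powers of $P^\circ$ form a
finite index subgroup of $P$. So $p_n=p^{(m)}d_{m,n}^m$, with $p^{(m)}\in P$
constant and $d_{m,n}\in P^\circ$. Choose multiples $N_n$ of $n!$ so large
that $H$ and all $[d_{m,n}]$ lie in $G_0$ for the scale
$\mu_n=|\lambda_n(c)^{N_n}|$. Put
\[ \rho_n(s_m)=d_{m,n}c^{N_n/m},\qquad s_m=[\rho_n(s_m)],\qquad
   \sigma_n(s_m)=d_{m,n}, \]
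and $t=[p_nc^{N_n}]=p^{(m)}s_m^m$. If $m$ divides $m'$, then
$d_{m,n}=e\,d_{m',n}^{m'/m}$ for a constant $e\in P^\circ$. So the union is
directed and the definitions are compatible.

The axes of the $\lambda_n(c)$ converge to a line $Y\ni o$. If $gY\cap Y$
contains an arc, the axes of $\lambda_n(c)$ and of its conjugate by $g_n$
fellow travel for much longer than $|\lambda_n(c)|$. This forces $g\in Z$. So
$Y$ is transverse with $S=Z\cap G$. As $S$ is transitive on $Y$, the single
foot $1$ suffices. By Proposition \ref{cut}(a), each $\langle H,s_m\rangle$ is
a flat (A).

Consider a system over $H'$ that is solvable in $\Gamma^*$. By Propositions
\ref{linear} and \ref{cut}(b), some solution lifts to a solution $x$ of the
equations in $G*_{S_0}S$. Identify $Y$ with $\R$ so that $o=0$ and $to=1$.
Choose a $\Q$-linear retraction $\R\to\Q$, and let $\ell(z)$ be the image of
$zo$. Then $\ell(zz')=\ell(z)\pm\ell(z')$, with sign $+$ exactly when
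$z\in Z^+$. For a suitable $m$, the coefficients lie in
$\langle H,s_m\rangle$, and $x$ lies in $G*_{S_0}S'$, where
$S'=\{z\mid m\ell(z)\in\Z\}$.

Let $s$ be the letter of the flat (A) over $\Gamma^*$. The identity on $G$ and
the map
\[ z\mapsto(ss_m^{-1})^{m\ell(z)}z\qquad(z\in S') \]
define a homomorphism $G*_{S_0}S'\to\Fl(\Gamma^*)$. It sends $s_m\in S'$ to
$s$, and its composite with $s\mapsto s_m$ is the folding. Lemma
\ref{descent} gives a solution in $\langle H,s_m\rangle$.
\end{proof}

\subsection{Test sequences for completions}

\begin{prop}\label{lift}
Let $f_{i,n}:C_i\to C_{i+1}$ be admissible maps. Assume that they are as in
(D), or that $\Gamma$ is torsion-free. Then there are a closed group
$H_0\leq\Gamma^*$ and an embedding $\iota_0:C_0\to H_0$ such that every finite
subset of $H_0$ lies in a closure $T\leq H_0$ with the following properties.
\begin{compactenum}[(a)]
\item The coordinates $\lambda_n|_T$ factor through $T$.
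\item The map $f_{l,n}\cdots f_{0,n}$ extends to a map that factors
through $T$.
\end{compactenum}
\end{prop}

\begin{proof}
First let the maps be as in (D). Starting from $H_{l+1}=\Gamma$, we construct
$H_i$ from $H=H_{i+1}$ by successive test extensions. We also construct
$\iota_i:C_i\to H_i$, and composites $\sigma_n:H_i\to H$ of admissible
retractions, such that
\begin{equation}\label{eq}
\sigma_n\iota_i=\iota_{i+1}f_{i,n}.
\end{equation}
Put $f=\iota_{i+1}\eta_i$ and $f_n=\iota_{i+1}f_{i,n}$. These take values in a
f.g.\ group $B\leq H$. By (D) and \eqref{eq} at the lower levels, the $f_n$
are stably injective on the orbifold groups and the infinite edge groups of
$\A_i$. We define $\iota=\iota_i$ one vertex or edge at a time.

\emph{Base vertices.} Put $\iota_v=f_v$.

\emph{Orbifold vertices.} Apply Proposition \ref{orb} to $r=f_v$. We have
$f_{n,v}=r\beta_n\alpha$, with $\alpha$ constant and $\beta_n$ extending to
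$\Mod(S)$. Put $\iota_v=\alpha$. A conjugate of $r\beta_n$ extends to an
admissible retraction $\sigma_n$, and we conjugate $f_{n,v}$ accordingly.

\emph{Abelian vertices.} Conjugate $f_{n,v}$ so that $f_{n,e}=1$ on the
infinite edge. Then $f_{n,v}|_{A_0}$ is constant, and we take it as
$\iota_v|_{A_0}$. Let $Z$ be the maximal virtually abelian group containing
its image. Let $a_1,\dots,a_k$ lift a basis of $A^+/A_0^+$. Apply Proposition
\ref{ab} in turn to the sequences $f_{n,v}(a_j)\in B\cap Z^+$, and send $a_j$
to the resulting element $t$. Besides those of $A_0$, the defining relations
of $A$ equate the words $[a_j,a_{j'}]$ and $xa_jx^{-1}a_j^{\mp1}$, for
$x\in A_0$, with elements of $A_0$. The letters $s_m\in Z^\circ$ cancel in the
images of these words, which therefore lie in $H$. The relations hold after
applying $\sigma_n$, and $\sigma_n$ fixes $H$. So they hold.

\emph{Isolated vertices.} Write $f_{n,v}(a_j)=u_n^{k_{j,n}}$ for a basis $a_j$
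of $A$. Add a free letter $s$ by Proposition \ref{fin}, with
$\sigma_n(s)=u_n$. Apply Proposition \ref{ab} to the sequences $s^{k_{j,n}}$.
We obtain a closed group $H''*D$, where $H''$ is the group built before, $D$
is torsion-free abelian, and $\iota_v$ embeds $A$ in $D$. Let $\hat A$ be the
root closure of $\iota_v(A)$ in $D$. In a f.g.\ group $D'$ with
$\iota_v(A)\leq D'\leq D$, the subgroup $D'\cap\hat A$ is a non-trivial direct
factor. The retractions onto it discriminate $D'$, so the induced retractions
discriminate $H''*D'$. Hence $H''*\hat A$ is closed. It is a test extension by
flats (I), and we continue with it.

\emph{Edges.} Let $e=(v,w)$ be a remaining edge; boundary edges are treated
first. In the group built so far choose $h_v$ and $h_w$ so that
$h_v^{-1}\iota_v(A_e)h_v$ and $h_w^{-1}\iota_w(A_e)h_w$ lie in $H$, and even
in $\Gamma$ if $A_e$ is finite. For a boundary edge at $v$ take
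$h_v\in St_j$ and $h_w=1$. The elements
\[ z_n=\sigma_n(h_v)^{-1}f_{n,e}\,\sigma_n(h_w)\in B \]
conjugate one fixed map $A_e\to H$ to another. Multiply $h_w$ by a constant
from $B$ so that the two maps agree, with image $E$. Then $z_n\in C_B(E)$. A
further constant puts $z_n$ in any prescribed finite index subgroup of
$C_B(E)$. We set $\iota_e=h_vzh_w^{-1}$, with $z$ centralizing $E$ and chosen
as follows.
\begin{compactitem}
\item Let $e$ be a boundary edge of an unchanged orbifold. Then $t_j$ serves
no other boundary edge, and we may assume that $z_n$ centralizes $r(S_j)$. Put
$z=1$ and replace $\sigma_n(t_j)$ by $\sigma_n(t_j)z_n$. If $j=0$, conjugate
at the vertex to restore $\sigma_n(t_0)=1$.
\item Let $E$ be finite with $C_\Gamma(E)$ non-elementary. We may assume that
$z_n\in C_B(\hat E)$. Take $z=s$ from Proposition \ref{fin}, with
$\sigma_n(s)=z_n$.
\item Otherwise $C_B(E)$ is f.g.\ and virtually abelian. If it is finite, we
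may take $z_n=z=1$. If not, take $z=t$ from Proposition \ref{ab}, with
$P=C_B(E)^+$.
\end{compactitem}
This gives \eqref{eq} at all levels, so $\iota_0$ is injective by (D).

Now let $\Gamma$ be torsion-free. Then $S=Q$ and $Z^\circ=Z$. We can take
$\alpha=1$ and $p^{(1)}=1$, and read the constants at the edges off $f$. So
$\iota_i$ takes values in the tower in which every $m$ equals $1$ and $\hat A$
is replaced by $A$. As an abstract tower with a map from $C_i$, this does not
depend on the sequence $f_{i,n}$. Hence neither does $\ker\iota_i$. Some
sequence satisfies (D). So for any sequence, inductively, the hypothesis of
Proposition \ref{orb} holds, the infinite edge groups embed, and $\iota_0$ is
injective.

Finally, take a finite subset of $H_0$ and go down the list of test
extensions. In each union choose a flat containing the elements collected so
far. Then collect the coefficients of these elements, the attaching data, and
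generators of the f.g.\ groups in which $\iota_i$, $\rho_n$ and $\sigma_n$
take values. Form the chosen flats successively over $\Gamma$. By normal forms
the resulting tower $T$ embeds in $H_0$, and it is a closure by construction.
The $\rho_n$ compose to $\lambda_n$, which gives (a). The $\sigma_n$ give (b).
\end{proof}

\section{The Generalized Merzlyakov's Theorem over hyperbolic groups}
\label{last}

\begin{theorem}\label{main}
Let $\Gamma=\langle a\rangle$ be a non-elementary hyperbolic group. Let
$R=\langle y,a\mid V(y,a)\rangle$ be a restricted $\Gamma$-limit group with
variety $V_y$, and let $\Res(R)$ be a well-structured resolution. If $\Gamma$
has torsion, assume that the completed resolution satisfies (D). Suppose that
\[ \Gamma\models\forall y\in V_y\ \exists x:\
   \Sigma(x,y,a)=1\ \wedge\ \bigwedge_j v_j(x,y,a)\neq1, \]
and put $G_\Sigma=\langle x,y,a\mid V,\Sigma\rangle$. Then there are closures
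$T^1,\dots,T^q$ with $q\geq1$, retractions
\[ \pi_i:G_\Sigma*_RT^i\to T^i, \]
and maps $\Psi_i:T^i\to\Gamma$ factoring through $T^i$, such that
$\Psi_i\pi_i(v_j)\neq1$ for all $j$. If $\Gamma$ is torsion-free, the $T^i$
can be chosen to form a covering closure.
\end{theorem}

\begin{proof}
Take any sequence to which Proposition \ref{lift} applies. By \L o\'s's
theorem the sentence holds in $\Gamma^*$, so the system with $y=\iota_0(y)$ is
solvable there. As $H_0$ is closed, it has a solution in $H_0$, and hence in a
closure $T$ satisfying (a) and (b). This solution defines $\pi$, and almost
every coordinate $\lambda_n|_T$ serves as $\Psi$.

Let $\Gamma$ be torsion-free. A closure is specified by finitely many data, so
those that admit $\pi$ and $\Psi$ can be listed as $T^1,T^2,\dots$ Suppose
that no finite subfamily covers. For each $n$ choose $\varphi_n:R\to\Gamma$
that factors through $\Res(R)$ and is covered by none of $T^1,\dots,T^n$.
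Extend $\varphi_n$ to a composite $f_{l,n}\cdots f_{0,n}$ of admissible maps,
and apply the first paragraph to this sequence. The closure obtained is some
$T^k$. By (b) it covers $\varphi_n$ for almost all $n$, and so for some
$n\geq k$. This is a contradiction.
\end{proof}

\end{document}
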